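# The sharp Li–Yau inequality under an upper curvature bound, and its optimal form in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp Li–Yau inequality for varifolds of every dimension $m\ge2$ in manifolds with curvature bounded above. For $m=2$ it replaces the constant $16/\pi^2$ in Scharrer's theorem by the optimal constant $1$ and removes his restriction on the size of the support. We then bound the density linearly by $\|H\|_{L^{m,2}}^m$, where $L^{m,2}$ is the Lorentz space, and show that the exponent $2$ is optimal. In particular, the Li–Yau inequality for $\int|H|^m$ is false for all $m\ge3$. For $m\ge4$ we construct immersed spheres in $\mathbb R^{m+1}$ with arbitrarily high multiplicity and less than twice the energy of the round sphere, and an integral varifold with $H\in L^m$ and a point of infinite density.

## 1. Introduction

### 1.1 Setting

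Let $V$ be an $m$-varifold, $m\ge2$, in a Riemannian manifold $N$. Put $\mu=\|V\|$ and $\sigma=\|\delta V\|_{\rm sing}$. As in [S], we always assume that $V$ has locally bounded first variation and perpendicular mean curvature:
$$\delta V(Y)=-\int\langle Y,H\rangle\,d\mu+\int\langle Y,\eta\rangle\,d\sigma,\qquad |\eta|\le1,\qquad H(x)\perp T\ \text{ for $V$-a.e. }(x,T).$$
Perpendicularity is automatic for immersions and for integral varifolds [B, 5.8]. We write $h=H/m$.

Fix $p\in N$ and put $r=d(p,\cdot)$ and $B_R=\{r<R\}$. The density is $\Theta=\lim_{\rho\to0}\mu(B_\rho)/(\omega_m\rho^m)$, where $\omega_m$ is the volume of the unit $m$-ball. For an immersion, $\Theta$ is the multiplicity of $p$.

For $b\in\mathbb R$, let $R_b=\pi/\sqrt b$ if $b>0$, and $R_b=\infty$ otherwise. For $0<R\le R_b$ we use the following hypothesis.

**(G)** The map $\exp_p$ takes an open star-shaped neighbourhood of $0$ diffeomorphically onto a set $U$ on which $r=|\exp_p^{-1}|$. The sectional curvature is at most $b$ on $U\cap B_R$. For each $\rho<R$, the set $\operatorname{spt}\mu\cap\{r\le\rho\}$ is a compact subset of $U$. Finally, $\mu(B_R)<\infty$.

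If $N$ is complete with curvature at most $b$ and $R\le\min(\operatorname{inj}_p,R_b)$, then (G) holds for every varifold of finite mass, however large its support.

### 1.2 Previous results

Li and Yau [LY] proved $4\pi\Theta\le\frac14\int|H|^2$ for closed surfaces in $\mathbb R^n$. Simon's monotonicity formula [Si] extends this to varifolds [KS]. Chai [Ch] found the corresponding formulas in the sphere and in hyperbolic space, and suggested extending them to upper curvature bounds.

Scharrer [S, Theorem 1.7] treats $m=2$, with $\operatorname{spt}\mu$ compact in $U$ and $p\notin\operatorname{spt}\sigma$. For $b>0$ he requires $\operatorname{spt}\mu\subset B_{R_b/2}$ and proves
$$4\pi\Theta\le\frac14\int|H|^2d\mu+\frac{16}{\pi^2}\,b\,\mu(N)+\int\frac2r\,d\sigma. \tag{1}$$
For $b\le0$ he has the constant $1$ in place of $16/\pi^2$, and he asks whether $1$ is also possible for $b>0$. (He states the curvature bound on $\operatorname{spt}\mu$. The Hessian comparison in his proof needs it on $U$, and we read it that way.)

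LeFloch [L] recently proved $4\pi\Theta\le\frac14\int|H|^2+4|\Sigma|/\operatorname{inj}^2$ for closed surfaces $\Sigma$ in nonpositively curved 3-manifolds, together with estimates involving the cut locus. For $b>0$, his weighted estimates again require $\Sigma\subset B_{R_b/2}$.

For $m\ge3$, Chen [C] proved $\int|h|^m\ge|S^m|$ for closed Euclidean submanifolds. The recent sharp $L^2$ Michael–Simon inequalities strengthen this in space forms [CM] and in Cartan–Hadamard manifolds [O]. These results do not detect multiplicity.

The density is known to exist and be finite when $\sigma=0$ and $H\in L^q$ with $q>m$ [A], and for integral 2-varifolds with $H\in L^2$ [KS]. For $H\in L^m$ it can be infinite if real multiplicities and tangential mean curvature are allowed [M, §7]. I know of no earlier integral example.

### 1.3 New results

Let $\operatorname{sn}$ solve $\operatorname{sn}''+b\operatorname{sn}=0$ with $\operatorname{sn}(0)=0$ and $\operatorname{sn}'(0)=1$. Put
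$$D(r)=2\operatorname{sn}(r/2),\qquad c=D',\qquad 
\Lambda=\begin{cases}b,&R=R_b,\\[2pt] \dfrac{b}{1-c(R)^m},&R<R_b.\end{cases}$$
For $b=0$ the last quotient means $8/(mR^2)$. The function $D$ is the chordal distance of the model space.

**Theorem 1.** *Assume (G), and assume that $\int_{B_R}(1+|h|^2)D^{2-m}d\mu$ and $\int_{B_R}cD^{1-m}d\sigma$ are finite. Then $\Theta$ exists and*
$$4\omega_m\Theta\le\int_{B_R}(|h|^2+\Lambda)D^{2-m}\,d\mu+\frac4m\int_{B_R}cD^{1-m}\,d\sigma. \tag{2}$$
*For all $m,b,R$, neither $\Lambda$ nor the coefficient of $|h|^2$ can be decreased.*

For $m=2$, $b>0$ and $R=R_b$, this gives
$$4\pi\Theta\le\frac14\int_{B_R}|H|^2d\mu+b\,\mu(B_R)+\int_{B_R}\sqrt b\,\cot\Big(\frac{\sqrt b\,r}2\Big)d\sigma .$$
This answers Scharrer's question and also lowers the boundary weight in (1). In particular, if $N$ is complete with curvature at most $b$ and injectivity radius at least $\pi/\sqrt b$, then **every** closed immersed surface with a $k$-fold point satisfies
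$$\frac14\int_\Sigma|H|^2+b|\Sigma|\ge4\pi k.$$
If the injectivity radius is $i<\pi/\sqrt b$, the same holds with $b/\sin^2(\sqrt b\,i/2)$ in place of $b$. The case $b=0$, $m=2$ of (2) contains LeFloch's inequality quoted above.

To remove the weight $D^{2-m}$ we use the Lorentz quasinorms
$$\|f\|_{m,q}^q=\int_0^\infty\mu\{|f|>t\}^{q/m}\,d(t^q),\qquad 0<q<\infty.$$
Note that $\|f\|_{m,m}=\|f\|_{L^m}$, and that $\|H\|_{m,q}$ is scale invariant.

**Theorem 2.** *Assume (G) with $b\ge0$ and $R=R_b$, and let $\sigma(B_R)=0$. If the norm below, taken over $B_R$, is finite, then $\Theta$ exists and*
$$4(\omega_m\Theta)^{1/m}\le\big\|\sqrt{|H|^2+m^2b}\,\big\|_{m,2}. \tag{3}$$

For $m=2$ this is again the sharp Li–Yau inequality. At any point of any manifold, (G) holds with $R=R_b$ once $b$ is large. Hence the density exists and is finite everywhere if $\sigma=0$ and $H\in L^{m,2}_{\rm loc}$.

**Theorem 3.**

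*(a) For $m\ge3$ and $k\ge1$ there is a smooth immersion $S^m\to\mathbb R^{m+1}$ with a point of multiplicity at least $2k+1$ and*
$$\int|h|^m<|S^m|\Big(1+2\sum_{j=1}^k(4j^2-1)^{1-m/2}\Big). \tag{4}$$

*(b) For $m\ge2$, $q>2$ and all large $k$, there is a smooth immersion $S^m\to\mathbb R^{m+1}$ with a point of multiplicity at least $2k+1$ and*
$$\|H\|_{m,q}^q\le C(m,q)\sum_{j=1}^kj^{1-q+q/m}=o(k^{q/m}).$$

*(c) For $m\ge2$ there is a compactly supported integral $m$-varifold in $\mathbb R^{m+1}$ with $\sigma=0$, with $H\in L^{m,q}$ for all $q>2m/(m-1)$, and with infinite density at $0$. If $m\ge4$, then $H\in L^m$.*

By (3), (b) and the inclusions between Lorentz spaces, **a bound $\Theta\le C\|H\|_{m,q}^m$ holds for closed Euclidean submanifolds if and only if $q\le2$.**

The bracket in (4) is $\log k+O(1)$ for $m=3$. It equals $2-\frac1{2k+1}$ for $m=4$, and is smaller for $m>4$. So for $m\ge4$ the condition $\int|h|^m<2|S^m|$, which forces embeddedness when $m=2$, allows arbitrarily high multiplicity.

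I do not claim that the constant in (3) is optimal for $m\ge3$. I also leave open whether $\int|H|^3$ gives some nonlinear multiplicity bound when $m=3$.

Section 2 follows Simon's method, combined with Hessian comparison as in [S]. For $m=2$ in constant curvature, the field $Y_0$ below is Chai's. Sections 4 and 5 build on two familiar ideas for Willmore surfaces: inverting minimal surfaces [Br], and resolving a branch point by a small Enneper surface (see [Ma]).

## 2. Proof of Theorem 1

In Sections 2 and 3, all sets and integrals are restricted to $B_R$.

### A pointwise identity

We have $c^2=1-bD^2/4$ and $c'=-bD/4$. The function $u=D(r)^2/2$ is smooth on $U$, and $\nabla u=cD\,\nabla r=\operatorname{sn}(r)\nabla r$. The Hessian comparison theorem [P, Theorem 6.4.3] states that
$$\nabla^2r\ge\frac{\operatorname{sn}'(r)}{\operatorname{sn}(r)}\big(\langle\cdot,\cdot\rangle-dr^2\big)\quad\text{on }(U\cap B_R)\setminus\{p\}.$$
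Since $\operatorname{sn}'=1-bD^2/2$, it follows that
$$e(x,T):=\tfrac1m\operatorname{tr}_T\nabla^2u-1+\tfrac b2D^2\ge0 .$$

Write $\mathcal LY=\frac1m\operatorname{div}_TY+\langle h,Y\rangle$. The first variation formula becomes
$$\int\mathcal LY\,dV=\frac1m\int\langle Y,\eta\rangle\,d\sigma. \tag{5}$$
For $s\ge0$ put $Q=Q_s=s+D^2$ and $Y_s=Q^{-m/2}\nabla u$. Let $\perp$ denote projection onto $T^\perp$. Using $|\nabla u|^2=D^2-bD^4/4$, we get
$$\tfrac1m\operatorname{div}_TY_s=Q^{-m/2}\big(e+1-\tfrac b2D^2\big)-Q^{-m/2-1}\big(D^2-\tfrac b4D^4-|\nabla^\perp u|^2\big).$$
Now use $D^4-2QD^2=s^2-Q^2$ and $h\perp T$, and complete the square:
$$\mathcal LY_s=Q^{-m/2-1}\Big(s+\frac{bs^2}4+\Big|\nabla^\perp u+\frac Q2h\Big|^2+Qe\Big)-\frac14(|h|^2+b)\,Q^{1-m/2}. \tag{6}$$

### Localisation

Define
$$\psi(r)=1-\frac m4(\Lambda-b)\int_0^rD\,c^{-m-1}.$$
Since $(c^{-m})'=\frac{mb}4Dc^{-m-1}$, we have
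$$-\frac{4c}{mD}\,\psi'=(\Lambda-b)c^{-m}=\Lambda-b\psi. \tag{7}$$
If $R=R_b$, then $\psi\equiv1$. If $R<R_b$, then $\Lambda-b=\Lambda c(R)^m>0$ and $\psi$ decreases to $\psi(R)=0$. This follows from (7) when $b\ne0$, and from $\psi=1-r^2/R^2$ when $b=0$. In all cases $0\le\psi\le1$ and $\Lambda-b\psi\ge0$.

By (6) and (7),
$$\mathcal L(\psi Y_0)=\mathcal E-\tfrac14(\psi|h|^2+\Lambda)D^{2-m},$$
where
$$\mathcal E=\psi D^{-m-2}\Big(\big|\nabla^\perp u+\tfrac12D^2h\big|^2+D^2e\Big)+\tfrac14(\Lambda-b\psi)D^{2-m}|\nabla^\perp r|^2\ \ge0.$$

### Admissible fields

By (G), a smooth radial field that vanishes for $r$ near $R$ may be used in (5), because it can be cut off inside $U$ without being changed near $\operatorname{spt}\mu$. By mollification, the field may also have a corner along a $\mu$-null sphere.

Suppose instead that $|Y|=O(R-r)$ as $r\to R<\infty$, or that $|Y|=O(1)$ as $r\to R=\infty$. Since $\mu(B_R)<\infty$, there are radial cutoffs $\zeta_i\uparrow1$ with $\int|\nabla\zeta_i||Y|\,d\mu\to0$. Thus (5) still holds, provided that $\mathcal LY$ is the sum of a nonnegative and an integrable function and that $Y\in L^1(\sigma)$.

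The field $\psi Y_0$ has the required behaviour at $R$. Indeed, its length is $\psi cD^{1-m}$, which is bounded at infinity, and $\psi c$ vanishes at $R$ when $R<\infty$. The same is true of every $Y_s$ when $R=R_b$.

### The limit at $p$

Put $\theta(\rho)=\rho^{-m}\mu\{D<\rho\}$. For small $\rho$ with $\mu\{D=\rho\}=0$, apply (5) to $Y=\psi\max(D,\rho)^{-m}\nabla u$.

On $\{D<\rho\}$ we have $\frac1m\operatorname{div}_TY=\rho^{-m}(1+O(\rho^2))$. By Cauchy–Schwarz,
$$\int_{D<\rho}|\langle h,Y\rangle|\,d\mu\le C\theta(\rho)^{1/2}\Big(\int_{0<D<\rho}|h|^2D^{2-m}d\mu\Big)^{1/2}=o(1)\,(1+\theta(\rho)).$$
By dominated convergence, as $\rho\to0$,
$$(1+o(1))\,\theta(\rho)+\int_{D>\rho}\mathcal E\,dV=\frac14\int_{D>0}(\psi|h|^2+\Lambda)D^{2-m}d\mu+\frac1m\int\langle\psi Y_0,\eta\rangle\,d\sigma+o(1).$$
Both terms on the left are nonnegative, so both are bounded. The second is monotone in $\rho$, so $\theta(\rho)$ converges. The countably many excluded radii do not matter, because $\theta$ is left continuous. Since $D/r\to1$, the density exists, and
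$$\omega_m\Theta+\int\mathcal E\,dV=\frac14\int(\psi|h|^2+\Lambda)D^{2-m}d\mu+\frac1m\int\langle\psi Y_0,\eta\rangle\,d\sigma. \tag{8}$$
This identity implies (2).

### Sharpness

Work in the simply connected $(m+1)$-dimensional space of curvature $b$, where $e=0$.

If $R<\infty$, a totally geodesic hypersurface through $p$ has $h=0$ and $\mathcal E=0$. By (8), it gives equality in (2).

If $R=R_b$, take a geodesic sphere through $p$, with radius $a$ and outer normal $\nu$. Write $\operatorname{ct}=\operatorname{sn}'/\operatorname{sn}$. Then $h=-\operatorname{ct}(a)\nu$. The isosceles triangle formed by $p$, $x$ and the centre gives $\langle\nabla r,\nu\rangle=\operatorname{ct}(a)/\operatorname{ct}(r/2)$. Hence $\nabla^\perp u=-D^2h/2$ and $\mathcal E=0$, and equality holds again.

So $\Lambda$ is optimal. Letting $a\to0$, for any fixed $R$, shows that the coefficient of $|h|^2$ is optimal. ∎

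## 3. Proof of Theorem 2

For $m=2$ this is Theorem 1, so let $m\ge3$ and $\mu(B_R)>0$. Put
$$W=|H|^2+m^2b,\qquad \mathcal N=\|\sqrt W\|_{m,2}^2=\int_0^\infty\mu\{W>t\}^{2/m}dt,\qquad I(s)=\int sQ_s^{-m/2-1}d\mu .$$
Since $b\ge0$, (5) and (6) give, for $s>0$,
$$I(s)\le\frac1{4m^2}\int WQ_s^{1-m/2}d\mu. \tag{9}$$

Fix $s_0>0$ and let $M=\sup_{s\ge s_0}I(s)$. Then $0<M\le s_0^{-m/2}\mu(B_R)<\infty$. Two integrations by parts give
$$Q_{s_0}^{1-m/2}=\frac{m(m-2)}4\int_{s_0}^\infty(s-s_0)\,Q_s^{-m/2-1}ds .$$
Hence, for every Borel set $E$,
$$\int_EQ_{s_0}^{1-m/2}d\mu\le\frac{m(m-2)}4\int_0^\infty\min\{M,\ s^{-m/2}\mu(E)\}\,ds=\frac{m^2}4M^{1-2/m}\mu(E)^{2/m}. \tag{10}$$
Take $E=\{W>t\}$ and integrate in $t$:
$$\int WQ_{s_0}^{1-m/2}d\mu\le\frac{m^2}4M^{1-2/m}\mathcal N. \tag{11}$$
The right side of (9) is nonincreasing in $s$. Therefore $M\le\frac1{16}M^{1-2/m}\mathcal N$, that is,
$$M\le(\mathcal N/16)^{m/2}.$$

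This bound does not depend on $s_0$. Letting $s_0\to0$ in (10) and (11) shows that $\int(1+|h|^2)D^{2-m}d\mu<\infty$. So $\Theta$ exists by Theorem 1. Finally, Fubini's theorem gives
$$I(s)=\int_0^\infty\theta(t\sqrt s)\;d\Big[\Big(\frac{t^2}{1+t^2}\Big)^{m/2+1}\Big].$$
By Fatou's lemma, $\omega_m\Theta\le\liminf_{s\to0}I(s)\le(\mathcal N/16)^{m/2}$, which is (3). ∎

## 4. Closed hypersurfaces from minimal surfaces

From now on we work in Euclidean space and reuse some letters. We write $A\simeq B$ if $A/B$ lies between two positive constants.

Let $f,g$ be entire functions without common zeros. The Weierstrass formula
$$X(z)=X_0+\operatorname{Re}\int_0^z\phi,\qquad\phi=\big(f^2-g^2,\ i(f^2+g^2),\ 2fg\big),$$
defines a conformal minimal immersion $\mathbb C\to\mathbb R^3$. Its metric is $\lambda^2|dz|^2$ with $\lambda=|f|^2+|g|^2$, and its normal $\nu$ is the inverse stereographic image of $g/f$. For almost every $X_0$, the surface misses the origin, and we assume that it does. Let $dS$ be its area element and put $\tau=|X^\perp|/|X|\le1$.

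Consider the minimal hypersurface $x$ and its inversion $\hat x$:
$$x(z,y)=(X(z),y),\qquad \hat x=x/|x|^2,\qquad (z,y)\in\mathbb C\times\mathbb R^{m-2}.$$
Since $x$ is minimal and $x^\perp=X^\perp$, the transformation laws under inversion give
$$|\hat h|=2|X^\perp|,\qquad d\hat\mu=|x|^{-2m}\,dS\,dy .$$
Integrating out $y$, we obtain
$$\hat\mu(E\times\mathbb R^{m-2})=C_m\int_E|X|^{-m-2}dS\qquad(E\subset\mathbb C). \tag{12}$$
Consequently,
$$\int|\hat h|^md\hat\mu=|S^m|\,J_m(X),\qquad J_m(X):=\frac m{2\pi}\int\tau^m|X|^{-2}dS. \tag{13}$$
The constant in (13) is determined by taking $X$ to be a plane: then $J_m=1$ and $\hat x$ is a round sphere.

The next lemma removes the singularity of $\hat x$ at the origin at no cost.

**Lemma 4.** *Let $f,g$ be polynomials with $\max(\deg f,\deg g)=k\ge1$. Then $J_2(X)=2k+1$. Moreover, for all large $T$ there is a smooth immersion $S^m\to\mathbb R^{m+1}$ with a point of multiplicity at least $2k+1$, such that*
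$$\limsup_{T\to\infty}\int|h|^m\le\int|\hat h|^md\hat\mu,\qquad\limsup_{T\to\infty}\|H\|_{m,q}\le2\|\hat H\|_{m,q}.$$

*Proof.* Constants in this proof may depend on $X$.

**Step 1: asymptotics.** We have $\phi=az^{2k}+O(|z|^{2k-1})$ with $0\ne a\in\mathbb C^3$ and $a\cdot a=0$. So, as $z\to\infty$,
$$\lambda\simeq|z|^{2k},\qquad X=\frac{\operatorname{Re}(z\phi)}{2k+1}+O(|z|^{2k}),\qquad|X|\simeq|z|^{2k+1}.$$
Here $\operatorname{Re}(z\phi)=|z|\,\partial_{|z|}X$ is tangent to the surface.

On a minimal surface, $\Delta\log|X|=2\tau^2|X|^{-2}$. The flux of $\nabla\log|X|$ through large circles tends to $2\pi(2k+1)$. Hence $J_2=2k+1$.

Since $g/f$ is rational, $|d\nu|=O(|z|^{-2k-2})$ in the induced metric. Therefore
$$|X^\perp|+|d\nu|\,|X|^2\le C(1+|z|)^{2k}=o(|x|)\qquad\text{as }|x|\to\infty. \tag{14}$$
Also $\operatorname{vol}\{|x|\le\varrho\}\le C\varrho^m$.

The derivative of $|x|^2/2$ along the position field of $\mathbb C\times\mathbb R^{m-2}$ is $X\cdot\operatorname{Re}(z\phi)+|y|^2$. This is positive outside a compact set. Thus $\Omega_t=\{|x|\le e^t\}$ is a smooth star-shaped ball for all large $t$.

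**Step 2: the cross-sections move slowly and are almost minimal.** Let $x^\top=x-x^\perp$. For large $|x|$, the tangent field $Z=|x|^2x^\top/|x^\top|^2$ is orthogonal to the level sets of $|x|$ and satisfies $\partial_Z\log|x|=1$. Its flow parametrises the end of $x$ as
$$x=e^tF(t,\omega),\qquad |F|=1,\qquad \omega\in\partial\Omega_{t_0},\quad t\ge t_0,$$
with $F_t$ orthogonal to $F$ and to the vectors $\partial_\omega F$. Put
$$E=Z-x=\frac{|x^\perp|^2}{|x^\top|^2}\,x^\top-x^\perp .$$
Then $F_t=e^{-t}E$ and $F_{tt}=e^{-t}(\partial_ZE-E)$.

For large $t$, the $\mathbb R^3$-component of $Z$ has length at most $2|X|$. Differentiating $x^\perp=(X\cdot\nu)\nu$ therefore gives $|\partial_Zx^\perp|\le4|d\nu||X|^2$. Moreover, $\partial_Zx^\top=Z-\partial_Zx^\perp=O(|x|)$. By (14),
$$|F_t|+|F_{tt}|\to0\quad\text{uniformly as }t\to\infty. \tag{15}$$

Let $K$ be the mean curvature vector of $F(t,\cdot)$ in the unit sphere. For a fixed smooth function $\beta$ on $[-2,2]$, consider
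$$\Psi(s,\omega)=e^sF(T-\beta(s),\omega).$$
The vector $\Psi_s=e^s(F-\beta'F_t)$ is nonzero and orthogonal to $\partial_\omega\Psi$. So $\Psi$ is an immersion, with mean curvature
$$H_\Psi=\Big(e^{-s}\big(K-(m-1)F\big)+\frac{\Psi_{ss}}{|\Psi_s|^2}\Big)^\perp,$$
where $\perp$ now refers to $\Psi$. By (15), $F^\perp=\beta'F_t^\perp=o(1)$ and $\Psi_{ss}=e^sF+o(1)$ as $T\to\infty$. Hence
$$H_\Psi=e^{-s}K^\perp+o(1).$$

For $\beta(s)=-s$, the map $\Psi$ parametrises part of the minimal hypersurface $e^{-T}x$, so $K^\perp=o(1)$. Since $K$ is orthogonal to $F$ and $\partial_\omega F$, its tangential part has length at most $|K||F_t|$. Thus $K\to0$ uniformly. It follows that $H_\Psi\to0$ uniformly for every fixed $\beta$.

The divergence theorem gives $\int_{\partial\Omega_t}|x^\top|=m\operatorname{vol}\Omega_t\le Ce^{mt}$. So $F(t,\cdot)$ has bounded volume, and therefore so does $\Psi$.

**Step 3: doubling.** Choose $\beta$ with $\beta(s)=|s|$ for $|s|\ge1$. Then $\Psi$ coincides with $e^{-T}x$ for $s\le-1$, and with $e^T\hat x$ for $s\ge1$. The three maps
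$$e^{-T}x|_{\Omega_{T-1}},\qquad\Psi|_{\{|s|\le1\}},\qquad e^T\hat x|_{\Omega_{T-1}}$$
therefore join to a smooth immersion of the double of a ball, which is $S^m$.

**Step 4: the multiple point.** On the first piece use the coordinates $w=e^{-T}z^{2k+1}$ and $y'=e^{-T}y$. Consider the linear embedding
$$\ell(w,y')=\Big(\frac{\operatorname{Re}(aw)}{2k+1},\,y'\Big).$$
Fix a closed ball in the $(w,y')$-space on which $w\ne0$ and $|\ell|<e^{-2}$. It has $2k+1$ disjoint preimages. On each of them, $e^{-T}x\to\ell$ smoothly, so they lie in the first piece for large $T$.

Let $\chi$ be a cutoff function supported in the interior of the ball and equal to $1$ at its centre. On each preimage, replace $e^{-T}x$ by $\chi\ell+(1-\chi)e^{-T}x$. For large $T$ the result is an immersion with a point of multiplicity at least $2k+1$.

This immersion consists of a part of $e^T\hat x$, a minimal part, and a part of bounded volume on which $H\to0$ uniformly. Both estimates follow from scale invariance. For the second, apply $(\alpha+\alpha')^{q/m}\le2^{q/m}(\alpha^{q/m}+\alpha'^{\,q/m})$ to the distribution functions. ∎

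## 5. Proof of Theorem 3

For $L\ge1$ and $k\in\{1,2,\dots,\infty\}$, take the even and odd parts of a partial theta series:
$$f=\sum_{0\le i\le k,\ i\text{ even}}e^{-Li^2}z^i,\qquad g=\sum_{0\le i\le k,\ i\text{ odd}}e^{-Li^2}z^i .$$
Write $|z|=e^{2L\xi}$. The $i$-th term has modulus $a_i=e^{L(2i\xi-i^2)}$. Let $j$ be an integer in $[0,k]$ nearest to $\xi$, and put $\varepsilon=e^{-2(\xi-k)_+}\le1$. Since $a_{j+l}/a_j=e^{L(2l(\xi-j)-l^2)}$, we have
$$a_{j+l}\le\varepsilon\,e^{|l|-l^2}a_j\qquad(l\ne0,\ \ 0\le j+l\le k). \tag{16}$$
Now $2\sum_{l\ge1}e^{2l-4l^2}<\frac12$. So whichever of $f,g$ contains the $j$-th term has modulus at least $a_j/2$. Also $f(0)=1$. Thus $f$ and $g$ have no common zero, and $\lambda\simeq a_j^2$.

### Proof of (a)

We fix $k<\infty$ and let $L\to\infty$. The surface then splits into a plane and $k$ surfaces of Enneper type, whose energies we compute first.

For $j\ge1$ and $n=2j$, the data $(z^{j-1},z^j)$ with $X_0=0$ give
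$$E_n(z)=\Big(\frac{\bar z^{\,n-1}}{n-1}-\frac{z^{n+1}}{n+1},\ \frac2n\operatorname{Re}z^n\Big)\in\mathbb C\times\mathbb R,\qquad\nu=\frac{(2z,\,|z|^2-1)}{1+|z|^2},\qquad z\ne0 .$$

**Lemma 5.** *We have $J_2(E_n)=2$, and $J_m(E_n)<2(n^2-1)^{1-m/2}$ for $m>2$.*

*Proof.* Write $z=e^{t+i\vartheta}$ and put
$$P=\frac{|z|^{n-1}}{n-1}+\frac{|z|^{n+1}}{n+1},\qquad\gamma=|\cos n\vartheta|,\qquad v_0=\operatorname{sech}t,$$
$$v=\frac{2|z|^n}{P\sqrt{n^2-1}}=\operatorname{sech}\Big(t-\frac12\log\frac{n+1}{n-1}\Big).$$
Direct substitution gives
$$|E_n\cdot\nu|=\frac{Pv_0\gamma}n,\qquad|E_n|^2=P^2\Big(1-\frac{v^2\gamma^2}{n^2}\Big),\qquad dS=(n^2-1)\frac{P^2v^2}{v_0^2}\,dt\,d\vartheta .$$
Therefore
$$J_m(E_n)=\frac m{2\pi}\,\frac{n^2-1}{n^m}\iint\frac{v_0^{m-2}v^2\gamma^m}{(1-v^2\gamma^2/n^2)^{m/2+1}}\,dt\,d\vartheta .$$

Expand $(1-v^2\gamma^2/n^2)^{-m/2-1}$ in a power series, whose coefficients are positive. Since $v_0$ is a nontrivial translate of $v$, Hölder's inequality gives
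$$\int v_0^{m-2}v^{2+2l}dt\le\int v^{m+2l}dt\qquad(l\ge0),$$
with equality exactly when $m=2$. For $\alpha>0$, Euler's beta integrals give
$$\iint(v\gamma)^\alpha\,dt\,d\vartheta=\mathrm B\big(\tfrac\alpha2,\tfrac12\big)\cdot2\,\mathrm B\big(\tfrac{\alpha+1}2,\tfrac12\big)=\frac{4\pi}\alpha=4\pi\int_0^1w^{\alpha-1}dw .$$
Summing the series again, we find
$$J_m(E_n)\le2m\,\frac{n^2-1}{n^m}\int_0^1\frac{w^{m-1}\,dw}{(1-w^2/n^2)^{m/2+1}}=2(n^2-1)^{1-m/2},$$
with equality exactly when $m=2$. ∎

Choose $X_0=X_0(L)\to(0,0,1)$ so that $X$ misses the origin. As $L\to\infty$ we have $(f,g)\to(1,0)$. So $X$ converges locally smoothly to a plane $\Pi$ that misses the origin.

For $1\le j\le k$, substitute $z=e^{(2j-1)L}\zeta$. Then
$$e^{-Li^2}z^i=e^{Lj(j-1)}\,e^{-L(i-j)(i-j+1)}\,\zeta^i .$$
After division by $e^{Lj(j-1)}$, only the terms $i=j-1$ and $i=j$ survive in the limit. Hence $e^{-L(2j^2-1)}X$ converges locally smoothly in $\zeta$ to $E_{2j}$ or to a reflection of it.

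A fixed disc in $z$ and fixed compact annuli in the $k$ variables $\zeta$ are pairwise disjoint for large $L$. The measure $(\tau^2-\tau^m)|X|^{-2}dS$ is nonnegative and scale invariant, and its total mass is $\pi J_2-\frac{2\pi}mJ_m$. By Fatou's lemma, the lower limit of this mass is at least the sum of the corresponding masses of $\Pi,E_2,\dots,E_{2k}$.

The $J_2$ terms cancel, because Lemmas 4 and 5 give
$$J_2(X)=2k+1=J_2(\Pi)+\sum_{j=1}^kJ_2(E_{2j}).$$
What remains is
$$\limsup_{L\to\infty}J_m(X)\le1+\sum_{j=1}^kJ_m(E_{2j})<1+2\sum_{j=1}^k(4j^2-1)^{1-m/2}.$$
Fix a large $L$. Then (13) and Lemma 4 prove (a).

### Proof of (b)

Take $L=1$. Choose one $X_0$ such that none of the countably many surfaces $X=X_k$, $k\le\infty$, meets the origin. All constants below are independent of $k$.

For $\xi\ge1$ put
$$\kappa=\min(\xi,k),\qquad A=\kappa^{-1}e^{2\xi+4\kappa\xi-2\kappa^2},\qquad B=\frac{\varepsilon A}\kappa=\kappa^{-2}e^{2\kappa+4\kappa\xi-2\kappa^2}\ge1 .$$
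With $j$ as in (16), we have $j\simeq\kappa$ and $|z|\lambda\simeq|z|a_j^2\simeq\kappa A$. For $\xi\ne k$, we also have $(\log A)'\simeq(\log B)'\simeq\kappa$.

For integers $n\ge0$,
$$\Big|\frac1{n+1}-\frac1{2j+1}\Big|\le\frac{|n-2j|\,(1+|n-2j|)}{(2j+1)^2}.$$
Integrate $\phi$ term by term, and use this inequality together with (16). The term $i=i'=j$ below vanishes, so
$$\Big|X-\frac{\operatorname{Re}(z\phi)}{2j+1}\Big|\le|X_0|+C|z|\sum_{i,i'}a_ia_{i'}\Big|\frac1{i+i'+1}-\frac1{2j+1}\Big|\le|X_0|+\frac{C\varepsilon|z|a_j^2}{j^2}\le CB .$$
The vector $\operatorname{Re}(z\phi)$ is tangent and has length $|z|\lambda$, while $B\le A/\kappa$. Hence there is $\xi_0\ge1$ such that, whenever $\xi\ge\xi_0$ and $k\ge\xi_0$,
$$|X|\simeq A,\qquad|X^\perp|\le CB,\qquad dS\simeq\kappa^2A^2\,d\xi\,d\vartheta,\qquad\text{where }\vartheta=\arg z. \tag{17}$$
Since $-(\kappa A^{-m})'\simeq\kappa^2A^{-m}$, (12) gives
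$$\hat\mu\{|z|>e^{2\xi}\}\simeq\kappa A^{-m}\qquad(\xi\ge\xi_0). \tag{18}$$

On the disc $|z|\le e^{2\xi_0}$, the maps $X_k$ converge smoothly to $X_\infty$, and none of them vanishes. So $|\hat H|$ and $\hat\mu$ are bounded there, uniformly in $k$. With (17) and (18), this shows that $\hat\mu$ has bounded total mass and that, for some constant $C_1$,
$$\hat\mu\{|\hat H|>C_1B(\xi)\}\le C\kappa A^{-m}\qquad(\xi\ge\xi_0).$$
Substituting $t=C_1B(\xi)$ in the definition of the Lorentz norm yields
$$\|\hat H\|_{m,q}^q\le C+C\int_{\xi_0}^\infty(\kappa A^{-m})^{q/m}B^q\,\kappa\,d\xi=C+C\int_{\xi_0}^\infty\kappa^{1-q+q/m}\varepsilon^q\,d\xi\le C\sum_{j=1}^kj^{1-q+q/m}. \tag{19}$$
The last sum is $O(k^{2-q+q/m}+\log k)$, which is $o(k^{q/m})$ for $q>2$. Lemma 4 now proves (b).

### Proof of (c)

Take $L=1$ and $k=\infty$, so that $\kappa=\xi$. By (17), $x$ is proper. Hence $\hat x$ is a proper immersion into $\mathbb R^{m+1}\setminus\{0\}$ with bounded image. Its volume is finite by (18), so it defines a compactly supported integral varifold in $\mathbb R^{m+1}$.

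The mean curvature vectors of different sheets agree almost everywhere on the set where the sheets coincide. So the mean curvature of this varifold away from $0$ is $\hat H$. By (19), $\hat H\in L^{m,q}\subset L^1$ whenever $q>2m/(m-1)$. This range includes $q=m$ when $m\ge4$.

By (17), the area of $\{|X|\le\varrho\}$ is $O(\varrho^2\sqrt{\log\varrho})$. Hence $\operatorname{vol}\{|x|\le\varrho\}=O(\varrho^m\sqrt{\log\varrho})$. Summing over dyadic shells gives the upper bound in
$$\hat\mu\{|\hat x|<\delta\}\simeq\delta^m\sqrt{\log(1/\delta)}\qquad(\delta\to0).$$
The lower bound follows from (18), with $\xi$ defined by $A(\xi)=C/\delta$ for a large constant $C$.

The lower bound says that the density at $0$ is infinite. By the upper bound, cutting off a test field on $B_\delta(0)$ produces an error $O(\delta^{m-1}\sqrt{\log(1/\delta)})$, which tends to $0$. So the first variation formula holds across the origin, with $\sigma=0$. ∎
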